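\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{algorithm,algpseudocode}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\cost}{{\rm cost}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Link}{\textsc{Link}}

\title{Sharp Logarithmic Integrality Gaps for Directed Steiner Tree\\ in Quasi-bipartite Graphs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the integrality gap of the cut relaxation for directed Steiner tree in terms of the subgraph $\Gamma$ induced by the Steiner nodes. With $k$ terminals, the gap is at most $\alpha(\Gamma)(\ln k-\ln\ln k+O(1))$, where $\alpha(\Gamma)$ is a tree packing parameter of $\Gamma$ alone. For every $\Gamma$ this is tight, up to the coefficient of $\ln\ln k$, on disjoint copies of $\Gamma$. In particular, the worst gap in quasi-bipartite graphs is $\ln k-\Theta(\ln\ln k)$, improving the bound $2H_k$ of Friggstad, K\"onemann and Shadravan. If $\Gamma$ has no directed path on three nodes, the worst gap is $(\frac{\ee}{\ee-1}+o(1))\ln k$. This answers their question of whether such instances have gap $O(\log k)$, or even $o(\sqrt k)$. In both classes the upper bound is achieved by a deterministic polynomial-time algorithm.
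\end{abstract}

\section{Introduction}

The input to the {\em directed Steiner tree} (DST) problem is a directed graph $G=(V,E)$ with costs $c_e\ge0$, a root $r$, and a set $X\subseteq V-r$ of $k$ {\em terminals}. A solution is a set of edges through which $r$ reaches every terminal, and $OPT_G$ is the least cost of a solution. The nodes outside $X\cup\{r\}$ are {\em Steiner nodes}, and we call the subgraph $\Gamma$ that they induce the {\em Steiner graph}.

DST has a polynomial-time $O(k^\epsilon)$-approximation for every fixed $\epsilon>0$~\cite{charikar} and a quasi-polynomial-time $O(\log^2k/\log\log k)$-approximation~\cite{gll}. Recent work gives conditional evidence that no polylogarithmic ratio is possible in polynomial time (e.g.~\cite{bn,hy}). We study the standard cut relaxation, in which $\delta^{\rm in}(S)$ denotes the edges entering $S$.
\begin{alignat}{2}
\min\quad & \sum_{e\in E}c_ex_e \tag{\bf DST-LP}\label{lp}\\
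\text{s.t.}\quad & x(\delta^{\rm in}(S))\ge1 &\quad& \forall\, S\subseteq V-r,\ S\cap X\ne\emptyset \notag\\
& x\ge0 \notag
\end{alignat}
Equivalently, the capacities $x$ must support a unit flow from $r$ to each terminal. We write $OPT_{LP}$ for the optimum value. The {\em integrality gap} of the instance is $OPT_G/OPT_{LP}$.

An instance is {\em $d$-layered} if its nodes are partitioned into layers $V_0=\{r\},V_1,\dots,V_d=X$ and each edge goes from one layer to the next. The gap is $O(\log k)$ in 3-layered instances~\cite{fkk}, but Zosin and Khuller~\cite{zk} found 4-layered instances with gap $\Omega(\sqrt k)$. In general the gap can be polynomial even in $|V|$~\cite{ll}. Stronger relaxations, whose size is exponential in $d$, have gap $O(d\log k)$ in $d$-layered instances~\cite{fkk,pps,rothvoss}.

An instance is {\em quasi-bipartite} if $\Gamma$ has no edges. Such instances include set cover, so they have no polynomial-time $(1-\epsilon)\ln k$-approximation unless ${\rm P}={\rm NP}$~\cite{ds}. Unlike in layered instances, terminals may have outgoing edges and solutions may be arbitrarily deep. Friggstad, K\"onemann and Shadravan~\cite{fks} proved that the gap in quasi-bipartite instances is at most $2H_k$, where $H_k=\sum_{i=1}^k1/i$. This is asymptotically twice the lower bound that comes from set cover. Their theorem has been extended to higher connectivity~\cite{clwz,nutov}, and the gap is constant if $G$ also excludes a fixed minor~\cite{fm}. We know of no published improvement on $2H_k$ for general quasi-bipartite instances.

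Call an instance {\em two-level} if $\Gamma$ has no directed path on three nodes. This class contains both the quasi-bipartite and the 3-layered instances. The paper~\cite{fks} ends by asking for a generalization of 3-layered instances with gap $O(\log k)$, or at least $o(\sqrt k)$. It proposes the instances in which no node of $\Gamma$ has both an incoming and an outgoing edge in $\Gamma$, all of which are two-level. Hibi and Fujito~\cite{hf} gave logarithmic approximations with leading constant $2$ for quasi-bipartite instances and $4$ for two-level instances. Their guarantees are relative to $OPT_G$ and do not bound the gap.

\subsection{Our contributions}

We show that the gap is governed by one parameter of the Steiner graph. Let $\Gamma^+$ be $\Gamma$ together with a new source $\sigma$ and an edge $\sigma v$ for each node $v$ of $\Gamma$. A {\em branch} is an out-tree in $\Gamma^+$ that is rooted at $\sigma$ and has exactly one edge leaving $\sigma$. Given capacities $\kappa\ge0$ on the edges of $\Gamma^+$ and a set $A\subseteq V(\Gamma)$, let $\lambda_\kappa(A)$ be the maximum value of a flow from $\sigma$ to $A$.

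\begin{definition}\label{def:alpha}
A {\em $\beta$-packing} for $\kappa$ assigns weights $z_T\ge0$ to the branches so that
\[
\sum_{T:\,e\in T}z_T\le\beta\kappa_e\quad\forall e\in E(\Gamma^+),
\qquad\qquad
\sum_{T:\,V(T)\cap A\ne\emptyset}z_T\ge\lambda_\kappa(A)\quad\forall A\subseteq V(\Gamma).
\]
We let $\alpha(\Gamma)$ be the least $\beta\ge1$ such that every $\kappa$ has a $\beta$-packing.
\end{definition}

The definition involves neither costs nor terminals. The value $\alpha(\Gamma)$ is finite, and it is unchanged if $\Gamma$ is replaced by disjoint copies of itself (Proposition~\ref{prop:basic}). We can now state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] In every instance with $k\ge3$ terminals and Steiner graph $\Gamma$, the integrality gap of \eqref{lp} is at most
\[\alpha(\Gamma)\,(\ln k-\ln\ln k+C).\]
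\item[(b)] For every directed graph $\Gamma$ with at least one node and every $k\ge k_0(\Gamma)$, there is an instance with $k$ terminals whose Steiner graph consists of disjoint copies of $\Gamma$ and whose gap is at least
\[\alpha(\Gamma)\,(\ln k-7\ln\ln k-2).\]
\end{enumerate}
\end{theorem}

Thus, for any class of nonempty Steiner graphs that is closed under disjoint unions, the worst gap divided by $\ln k$ tends to the supremum of $\alpha$ over the class. The class has gap $O(\log k)$ exactly when this supremum is finite. Evaluating $\alpha$ settles the two classes discussed above.

\begin{theorem}\label{thm:classes}
\begin{enumerate}
\item[(a)] The worst gap in quasi-bipartite instances with $k$ terminals is $\ln k-\Theta(\ln\ln k)$. A solution of cost at most $(\ln k-\ln\ln k+O(1))\cdot OPT_{LP}$ can be found in deterministic polynomial time.
\item[(b)] The worst gap in two-level instances with $k$ terminals is $(\frac{\ee}{\ee-1}+o(1))\ln k$, and the lower bound holds already for 3-layered instances. A solution of cost at most $\frac{\ee}{\ee-1}(\ln k-\ln\ln k+O(1))\cdot OPT_{LP}$ can be found in deterministic polynomial time.
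\end{enumerate}
\end{theorem}

Part (b) cannot be extended to all Steiner graphs whose paths have at most three nodes, because of the examples in~\cite{zk}. Longer paths are not an obstacle in themselves, however: we show that $\alpha(\Gamma)=1$ when $\Gamma$ is a disjoint union of directed paths. We have not optimized $C$, so our bound falls below $2H_k$ (and then below $H_k$) only for large $k$.

Like~\cite{fks}, we maintain components that are reachable from their {\em heads} and merge several of them at a time. This scheme goes back to work on node-weighted Steiner trees~\cite{guha,kr}. The difficulty is that an edge can be charged in two roles: in a tree shared by many heads, and on a path leading through one component to its own head. We separate these roles by distance from the terminals. Nodes close to a component are assigned to it, which extends the virtual bodies of~\cite{fks}. Shared trees run through far nodes and are supplied by Definition~\ref{def:alpha}. The distance threshold grows as components merge, so each edge plays both roles only briefly. We recover even this loss by eventually {\em retiring} cheap edges, after which they are never charged.

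Several other ingredients have earlier sources. Retirement rests on the fact, central to Edmonds' algorithm~\cite{edmonds}, that an arborescence enters each node only once. The term $-\ln\ln k$ has the same origin as in Slav\'{\i}k's analysis of greedy unweighted set cover~\cite{slavik}. The duality between tree packings and Steiner tree integrality gaps is familiar from network coding~\cite{ac,cfs}. Our packing for two-level graphs is the sampling of Garg, Konjevod and Ravi~\cite{gkr}, and our lower bound uses random terminals, in the spirit of~\cite{hkksw}.

\section{The integrality gap upper bound}\label{sec:upper}

\subsection{Preliminaries and definitions}

Fix an instance with $k\ge3$ and a number $\alpha\ge\alpha(\Gamma)$. We delete the nodes that $r$ cannot reach. This does not increase $\alpha(\Gamma)$, since Definition~\ref{def:alpha} allows zero capacities. Let $x$ be an optimum solution of \eqref{lp}. If $OPT_{LP}=0$ then the support of $x$ is a solution of cost $0$. Otherwise, scale the costs so that $\alpha\cdot OPT_{LP}=1$ and define the {\em weight} of an edge to be $w_e=\alpha c_ex_e$. The weights sum to $1$, and $c_ex_e\le w_e$. We must find a solution of cost at most $\ln k-\ln\ln k+O(1)$. All constants hidden by $O(1)$ in this section are absolute.

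Write $y^+=\max\{y,0\}$ and $\cost(F)=\sum_{e\in F}c_e$, and let $R=X\cup\{r\}$. For a node $v$, let $D(v)$ be the distance from $R$ to $v$ in $G$, and fix a node $\nu(v)\in R$ attaining it, with $\nu(v)=v$ for $v\in R$. The {\em level} of an edge $e=uv$ is
\[\mu_e=\max\{c_e,D(v)\}.\]
None of these quantities changes during the algorithm.

\begin{definition}
A {\em partial solution} consists of
\begin{itemize}
\item a partition of $R$ into {\em components} $B_0,\dots,B_\ell$ with {\em heads} $h_i\in B_i$, where $h_0=r$;
\item a set $Z$ of additional edges of cost $0$ on the node set $V$;
\item disjoint sets $Q_h\subseteq E$ for $h\in X$, whose edges are called {\em retired}.
\end{itemize}
\end{definition}

Let $M=\ln k$. In an iteration that begins with $\ell\ge1$ non-root components, the {\em time} is $t=\ln(\ell/M)$. Time therefore decreases from $t_0=\ln k-\ln\ln k$ and is always at least $-\ln M$. The iteration uses the parameters
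\[
\theta=\frac1{\ell(1+t^2)}=\frac{\ee^{-t}}{M(1+t^2)},\qquad
\phi=2+\frac{t^+}2,\qquad
\eta=\begin{cases}(4+t)^{-1/2}&\text{if }t>0,\\ 1&\text{if }t\le0.\end{cases}
\]
The derivative of $\ee^t(1+t^2)$ is $\ee^t(1+t)^2$. So $\theta(t)$ is a decreasing bijection from $\mathbb R$ to $(0,\infty)$, and $\theta$ grows as the algorithm proceeds. An edge is {\em small} if $\mu_e\le\theta$ and {\em large} otherwise. For $h\in X$, let $\theta_h$ be the value of $\theta$ in the latest iteration so far that began with $h$ as a head.

We write $u\leadsto v$ if $u$ reaches $v$ using only edges of $Z$. The algorithm maintains two invariants.
\begin{enumerate}
\item For every $i$ and every $u\in B_i$ we have $h_i\leadsto u$.
\item If $uv\in Q_h$, then $h$ and $\nu(v)$ lie in the same component, $u\leadsto h\leadsto\nu(v)$, and $D(v)\le\theta_h$.
\end{enumerate}

Component $i$ {\em owns} the edge $uv\in E$ if $\nu(v)\in B_i$, so every edge has exactly one owner. Put $\tilde c_e=0$ if $e$ is retired and $\tilde c_e=c_e$ otherwise. For $1\le i\le\ell$, let $d_i(v)\in[0,\infty]$ be the least $\tilde c$-length of a $v,h_i$-path made of edges owned by $i$. For $b\ge0$ let
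\[E(i,b)=\{uv\in E:\ i\text{ owns }uv\text{ and }\tilde c_{uv}+d_i(v)\le b\}.\]

\subsection{Two operations}

The algorithm changes the partial solution by two operations. Each makes a {\em payment} that covers the later cost of removing the edges it adds to $Z$.

\paragraph{Linking.} For $1\le i\le\ell$ and $b\ge0$, let $Y=\{h\in X-h_i:Q_h\cap E(i,b)\ne\emptyset\}$. By Invariant~2 we have $Y\subseteq B_i$, so $Y$ contains no current head. The operation $\Link(i,b)$ does the following, with $d_i$, $E(i,b)$ and $Y$ evaluated beforehand.
\begin{itemize}
\item It adds an edge $vh_i$ to $Z$ for each $v\ne h_i$ with $d_i(v)\le b$ or $v\in Y$.
\item It moves all edges of $Q_h$ into $Q_{h_i}$, for each $h\in Y$.
\item It retires the unretired small edges of $E(i,b)$ by placing them in $Q_{h_i}$.
\end{itemize}
The payment is $b$ plus a {\em fee} of $\theta_h$ for each $h\in Y$. The operation does not affect $d_{i'}$ for $i'\ne i$.

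\paragraph{Augmenting.} An {\em augmentation} consists of an index $0\le j\le\ell$, a nonempty set $J\subseteq\{1,\dots,\ell\}-j$, a set $F\subseteq E$, and for each $i\in J$ a node $v_i$ that is reachable from $B_j$ in $(V,F)$. Its {\em price} is $\cost(F)+\sum_{i\in J}d_i(v_i)$. To perform an augmentation of finite price, we call $\Link(i,d_i(v_i))$ for each $i\in J$. We then pay $\cost(F)$, add a copy of each edge of $F$ to $Z$, and merge the components $B_i$, $i\in J$, into $B_j$, keeping the head $h_j$. Apart from fees, the total payment is the price.

\begin{lemma}\label{lem:ops}
Both operations preserve the invariants. If an operation changes $Z$ to $Z'$, then any DST solution in $G+Z'$ can be efficiently converted into one in $G+Z$, increasing its cost by at most the payment.
\end{lemma}

\begin{proof}
Consider $\Link(i,b)$. It does not affect Invariant~1. Every edge $uv$ that it places in $Q_{h_i}$ has $\nu(v)\in B_i$, so $h_i\leadsto\nu(v)$. If $uv$ is newly retired, then $d_i(u)\le b$, so $u\leadsto h_i$ afterwards, and $D(v)\le\mu_{uv}\le\theta$. If $uv$ comes from $Q_h$, then $u\leadsto h\leadsto h_i$ afterwards, and $D(v)\le\theta_h\le\theta$. This proves Invariant~2.

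We claim that for each new edge $vh_i$, the distance from $v$ to $h_i$ in $G+Z$ is at most $b+\sum_{h\in Y}\theta_h$. Let $P$ be any walk to $h_i$ in $E(i,b)$ with $\tilde c$-length at most $b$. Follow $P$, paying for its unretired edges. When the next edge is retired, it lies in $Q_h$ for some $h\in Y\cup\{h_i\}$, and we go to $h$ through $Z$ instead. If $h=h_i$, we stop. Otherwise, let $u'v'$ be the last edge of $P$ that lies in $Q_h$. Go from $h$ to $\nu(v')$ through $Z$, then to $v'$ at cost $D(v')\le\theta_h$, and resume $P$ after $u'v'$. Each $h\in Y$ causes at most one such detour, so the route costs at most $b+\sum_{h\in Y}\theta_h$.

If $d_i(v)\le b$, apply this to a path attaining $d_i(v)$. If $v\in Y$, apply it to an edge of $Q_v\cap E(i,b)$ followed by a $d_i$-shortest path to $h_i$. The resulting route passes through $v$. The claim follows in both cases.

A minimal solution in $G+Z'$ has only one edge entering $h_i$, so it uses at most one new edge. Replacing that edge by a shortest path in $G+Z$ proves the lemma for $\Link$.

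In an augmentation, the copies of $F$ can be replaced by the original edges at cost at most $\cost(F)$. Afterwards $h_j\leadsto v_i\leadsto h_i$ for each $i\in J$, which gives Invariant~1. Merging components and increasing $\theta$ preserve Invariant~2.
\end{proof}

\subsection{High-level approach}

For a large edge $e$, define
\[
\omega_e=\min\Big\{1,\frac{10}{\ell\mu_e}\Big\},\qquad
a_e=1-\frac{\min\{1,\mu_e\}}{80}+2\omega_e.
\]
Let $U$ be the total weight of the unretired small edges, and define $\rho$ by
\begin{equation}\label{eq:rho}
\Big(1-\frac\eta\phi\Big)\rho=2\ell\theta+\sum_{e\text{ large}}a_ew_e+(1-\eta)U.
\end{equation}
Since $\eta/\phi\le1/2$, $\ell\theta\le1$ and $0\le a_e\le3$, we have
\begin{equation}\label{eq:range}
2\ell\theta\le\rho\le10.
\end{equation}
Let $\gamma(y)=y+y^2/2$. An augmentation is {\em good} if its price is at most $\rho\cdot\gamma(|J|/\ell)$.

\begin{algorithm}[ht]
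\caption{Rounding procedure}\label{alg}
\begin{algorithmic}[1]
\State Make each node of $R$ a component; let $Z$ and all $Q_h$ be empty
\While{$\ell\ge1$}
\State As long as there are $i\ge1$ and $b\ge0$ such that the unretired small edges of $E(i,b)$ form a nonempty set of weight at least $b/\phi$, call $\Link(i,b)$\label{step:link}
\State Compute $\rho$ and perform a good augmentation\label{step:aug}
\EndWhile
\State Starting from the solution $Z$ in $G+Z$, undo the operations in reverse order using Lemma~\ref{lem:ops}
\end{algorithmic}
\end{algorithm}

Every call in Step~\ref{step:link} retires an edge, so there are at most $|E|$ such calls overall. Section~\ref{sec:aug} shows that the algorithm never gets stuck.

\begin{lemma}\label{lem:aug}
A good augmentation exists whenever Algorithm~\ref{alg} reaches Step~\ref{step:aug}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
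When $\ell=0$, Invariant~1 shows that $Z$ is a solution of cost $0$ in $G+Z$. By Lemma~\ref{lem:ops}, it suffices to bound the sum of the payments by $t_0+O(1)$.

\medskip\noindent{\bf Fees.} When the fee $\theta_h$ is paid, $Q_h$ becomes empty, and it stays empty because $h$ is no longer a head. So each fee is paid at most once. Order the terminals by when they cease to be heads. The $j$th from last does so in an iteration with $\ell\ge j$. By the monotonicity of $\theta$, the fees total at most
\[\sum_{j=1}^k\frac1{j\,(1+\ln^2(j/M))}\le1+\int_{-\infty}^\infty\frac{dt}{1+t^2}=O(1).\]

\medskip\noindent{\bf Charging the other payments to edges.} From now on consider only edges of positive weight. For such an edge, define $s_e$ by $\theta(s_e)=\mu_e$, so that $e$ is small exactly when $t\le s_e$. Let $\tau_e\le\min\{s_e,t_0\}$ be the time at which $e$ is retired. If it is never retired, put $\tau_e=-\infty$ and $\phi(\tau_e)=2$. Apart from fees, a call in Step~\ref{step:link} pays at most $\phi$ times the weight that it retires. These payments total at most $\sum_ew_e\phi(\tau_e)$.

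Next we bound $\rho$. If $t\le0$, it is twice the right side of \eqref{eq:rho}. If $t>0$, it exceeds that right side by $\rho\eta/\phi\le20(4+t)^{-3/2}$. Hence $\rho\le f_0(t)+\sum_ew_ef_e(t)$, where $f_0(t)=4/(1+t^2)+20(4+|t|)^{-3/2}$ and
\[
f_e(t)=\begin{cases}
1-\frac1{80}\min\{1,\mu_e\}+2\min\{1,\,10(1+s_e^2)\,\ee^{s_e-t}\}&\text{if }t>s_e^+,\\
6&\text{if }s_e<t\le0,\\
1-\eta(t)&\text{if }\tau_e\le t\le s_e,\\
0&\text{otherwise.}
\end{cases}
\]
The first line is $a_e$, rewritten using $\ell\mu_e=\ee^{t-s_e}/(1+s_e^2)$.

The augmentation at time $t$ has price at most $\rho\delta$, where $\delta=\gamma(|J|/\ell)\le3/2$. Unless it is the last one, it decreases the time by $-\ln(1-|J|/\ell)\ge\delta$. So the intervals $(t-\delta,t]$ of all augmentations but the last are disjoint and lie in $I=[-\ln M,t_0]$. For any $f\ge0$ with total variation ${\rm Var}(f)$, it follows that
\[\sum_{\text{augmentations}}\delta f(t)\le\int_If+\frac32\big({\rm Var}(f)+\sup f\big).\]
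The functions $f_0$ and $f_e$ are bounded by an absolute constant and have $O(1)$ monotone pieces, so for them the last term is $O(1)$. Also $\int_If_0=O(1)$. As the weights sum to $1$, it remains to show for each edge that
\begin{equation}\label{eq:edge}
K_e:=\phi(\tau_e)+\int_If_e\ \le\ t_0+O(1).
\end{equation}

\medskip\noindent{\bf The charge of one edge.} Write $s=s_e$ and $s'=\min\{s^+,t_0\}$. The function $1-\eta$ is $0$ for $t\le0$ and at least $1/2$ for $t>0$, so $\phi(\tau_e)\le2+\int_0^{\tau_e^+}(1-\eta)$. Therefore $\phi(\tau_e)$ and the range $t\le s$ together contribute at most
\[2+\int_0^{s'}(1-\eta)=s'-2\sqrt{4+s'}+6\]
to $K_e$. This proves \eqref{eq:edge} if $s\ge t_0$. In the remaining cases we use $\int_0^\infty\min\{1,\xi\ee^{-t}\}\,dt=1+\ln\xi$ for $\xi\ge1$.

If $0\le s<t_0$, the range $t>s$ contributes at most $t_0-s+2+2\ln(10(1+s^2))$. Thus
\[K_e\le t_0+2\ln(1+s^2)-2\sqrt{4+s}+O(1)\le t_0+O(1).\]

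If $s<0$, then $(1+s^2)\ee^s\le1$, and we obtain
\[K_e\le t_0-\frac{t_0}{80}\min\{1,\mu_e\}+6\min\{|s|,\ln M\}+O(1).\]
Here $t_0=M-\ln M\ge M/2$. When $\mu_e\ge1$, the two middle terms sum to at most $6\ln M-M/160$. When $\mu_e<1$, substituting $\mu_e=\theta(s)$ shows that they sum to at most $6|s|-\ee^{|s|}/(160(1+s^2))$. Both expressions are bounded above by an absolute constant, which proves \eqref{eq:edge}.
\end{proof}

\section{A packing proof of Lemma~\ref{lem:aug}}\label{sec:aug}

Fix the partial solution at the start of Step~\ref{step:aug}, and let $\Delta=\rho/\ell$. By \eqref{eq:range}, we have $\Delta>\theta$, and $\min\{1,\Delta/\mu_e\}\le\omega_e$ for every large edge $e$. An augmentation with $|J|=q$ is good exactly when its price is at most
\begin{equation}\label{eq:good}
q\Delta+\frac{(q\Delta)^2}{2\rho}.
\end{equation}
We let each head offer a profit for reaching a node close to it. We then find a tree that collects enough profit and turn it into a good augmentation.

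\subsection{Cells and profits}

A node $v$ is {\em near} if $D(v)\le\theta$ and {\em far} otherwise. Far nodes are Steiner nodes, and every edge entering a far node is large. For $1\le i\le\ell$, define the {\em cell} $W_i$ and the {\em profit} $p_i$ by
\[
W_i=\{v:\nu(v)\in B_i,\ D(v)\le\Delta\},\qquad
p_i(v)=\begin{cases}0&\text{if }v\in W_i,\\ (\Delta-\theta-d_i(v))^+&\text{if }v\notin W_i.\end{cases}
\]
We also set $p_0=0$.

If $\nu(v)\notin B_i$, then a shortest $\nu(v),v$-path gives an augmentation with $J=\{i\}$, $v_i=v$ and price $D(v)+d_i(v)$. Call it a {\em path augmentation}. If one of these is good, we are done. For the rest of this section, assume that none is.

\begin{proposition}\label{prop:profit}
For all $i$ and $v$ we have $p_i(v)\le(D(v)-\theta)^+$. In particular, only far nodes have positive profit.
\end{proposition}

\begin{proof}
Suppose $p_i(v)>0$, so that $v\notin W_i$. Then either $D(v)>\Delta$, or $\nu(v)\notin B_i$ and the path augmentation for $i$ and $v$ is not good. In both cases $D(v)+d_i(v)>\Delta$, which gives $p_i(v)<D(v)-\theta$.
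\end{proof}

A {\em far tree} is an out-tree in $G$ with at least one edge whose root is near and whose other nodes are far. For a far tree $T$, let
\[p_i(T)=\max_{v\in V(T)}p_i(v),\qquad \Phi(T)=\sum_{i=1}^\ell p_i(T)-\sum_{e\in T}(a_e-\omega_e)c_e.\]

\subsection{Finding a profitable tree}

Define capacities $\kappa$ on $\Gamma^+$ as follows. An edge $e$ between two far nodes has $\kappa_e=x_e$. For a far node $v$, let $\kappa_{\sigma v}$ be the sum of $x_{uv}$ over the edges $uv\in E$ with $u$ near. All other capacities are $0$.

Take an $\alpha$-packing for $\kappa$. In each branch of positive weight, replace the first edge $\sigma v$ by an edge $uv$ with $u$ near, dividing the weight among the choices in proportion to $x_{uv}$. This gives weights $z_T$ on far trees such that $\sum_{T\ni e}z_T\le\alpha x_e$ for every $e\in E$. Moreover, the trees meeting any set $A$ of far nodes have total weight at least $\lambda_\kappa(A)$.

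\begin{lemma}\label{lem:average}
$\sum_Tz_T\Phi(T)>0$.
\end{lemma}

\begin{proof}
Fix $1\le i\le\ell$. Decomposing a unit $r,h_i$-flow gives a random simple $r,h_i$-path $P$ that contains each edge $e$ with probability at most $x_e$. Since $r\notin W_i$ and $h_i\in W_i$, the path has a last node $v_P$ outside $W_i$.

For $y\ge0$, the set $A_y=\{v:p_i(v)>y\}$ consists of far nodes by Proposition~\ref{prop:profit}. Whenever $v_P\in A_y$, take the part of $P$ from the last near node before $v_P$ up to $v_P$, and replace its first node by $\sigma$. Weighted by their probabilities, these paths form a flow from $\sigma$ to $A_y$ that respects $\kappa$. Hence
\[\Pr[p_i(v_P)>y]\le\lambda_\kappa(A_y)\le\sum_{T:\,p_i(T)>y}z_T.\]
Let $g(v)=\min\{\Delta-\theta,d_i(v)\}$. Integrating over $y$ gives
\begin{equation}\label{eq:layer}
\sum_Tz_Tp_i(T)\ge{\bf E}[p_i(v_P)]=\Delta-\theta-{\bf E}[g(v_P)].
\end{equation}

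As $g(h_i)=0$, the value $g(v_P)$ is the sum of $g(u)-g(v)$ over the edges $e=uv$ of $P$ after $v_P$. Each such edge has $v\in W_i$. So $i$ owns it, and $g(u)-g(v)\le\min\{\tilde c_e,\Delta\}$. There are two cases.
\begin{itemize}
\item If $e$ is large, then $D(v)\le\Delta$ gives $\min\{c_e,\Delta\}=c_e\min\{1,\Delta/\mu_e\}\le\omega_ec_e$.
\item If $e$ is small and $g(u)>g(v)$, then $e$ is unretired and $d_i(v)<\Delta-\theta$. Since $c_e\le\theta$, we have $e\in E(i,\Delta)$.
\end{itemize}
Let $U_i$ be the weight of the unretired small edges of $E(i,\Delta)$. Using $c_ex_e\le w_e$, we conclude that
\begin{equation}\label{eq:private}
{\bf E}[g(v_P)]\le U_i+\sum_{e\text{ large, owned by }i}\omega_ew_e.
\end{equation}

Each edge has one owner, so $\sum_iU_i\le U$. Step~\ref{step:link} has finished, so $U_i\le\Delta/\phi$ for each $i$, and thus $\sum_iU_i\le\rho/\phi$. A convex combination of these bounds gives $\sum_iU_i\le(1-\eta)U+\eta\rho/\phi$. Summing \eqref{eq:layer} and \eqref{eq:private} over $i$ now yields
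\[\sum_Tz_T\sum_ip_i(T)\ge\rho-\ell\theta-(1-\eta)U-\frac{\eta\rho}\phi-\sum_{e\text{ large}}\omega_ew_e.\]
Far trees contain only large edges and $a_e\ge\omega_e$, so
\[\sum_Tz_T\sum_{e\in T}(a_e-\omega_e)c_e\le\sum_{e\text{ large}}(a_e-\omega_e)w_e.\]
Subtracting and applying \eqref{eq:rho}, we get $\sum_Tz_T\Phi(T)\ge\ell\theta>0$.
\end{proof}

\subsection{Augmenting along the tree}

\begin{lemma}\label{lem:tree}
Given a far tree $T$ with $\Phi(T)>0$, we can efficiently find a good augmentation.
\end{lemma}

\begin{proof}
Let $u$ be the root of $T$, let $B_j$ contain $\nu(u)$, and let $L=\cost(T)$. Every node $v$ of $T$ has $D(v)\le L+\theta$, so every edge $e$ of $T$ has $\mu_e\le L+\theta$.

The tree cannot be used to connect $h_j$, so we bound that profit separately. By Proposition~\ref{prop:profit},
\begin{equation}\label{eq:own}
p_j(T)\le\min\{L,\Delta-\theta\}\le L\cdot\min\Big\{1,\frac\Delta{L+\theta}\Big\}\le\sum_{e\in T}\omega_ec_e.
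\end{equation}
The middle inequality is clear if $L\le\Delta-\theta$. Otherwise it follows from $(\Delta-\theta)(L+\theta)=L\Delta+\theta(\Delta-\theta-L)\le L\Delta$.

Let $J=\{i\ne j:p_i(T)>0\}$, $q=|J|$ and $p=\sum_{i\in J}p_i(T)$. From $\Phi(T)>0$ and \eqref{eq:own},
\[p>\sum_{e\in T}(a_e-2\omega_e)c_e\ge L\Big(1-\frac{\min\{1,L+\theta\}}{80}\Big).\]
It follows that $p>L/2$, that $q\ge1$, and that $L-p<(L+\theta)^2/80$.

Let $F$ consist of $T$ and a shortest $\nu(u),u$-path. For $i\in J$, let $v_i$ be a node attaining $p_i(T)$, so that $d_i(v_i)=\Delta-\theta-p_i(T)$. This augmentation has price at most
\[\theta+L+q(\Delta-\theta)-p\le q\Delta+L-p<q\Delta+\frac{(L+\theta)^2}{80}.\]
Finally, $q\Delta\ge p+\theta\ge(L+\theta)/2$ and $\rho\le10$, so the price is at most \eqref{eq:good}.
\end{proof}

Lemma~\ref{lem:average} supplies a far tree with $\Phi(T)>0$, so Lemma~\ref{lem:tree} completes the proof of Lemma~\ref{lem:aug}.

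\section{The integrality gap lower bound}

We first record some elementary properties of $\alpha$.

\begin{proposition}\label{prop:basic}
Let $\Gamma$ have at least one node. Then $\alpha(\Gamma)\le|V(\Gamma)|$, and $\alpha(\Gamma)$ is the maximum of $\alpha$ over the weakly connected components of $\Gamma$. Moreover, some integral $\kappa$ has no $\beta$-packing with $\beta<\alpha(\Gamma)$.
\end{proposition}

\begin{proof}
For each node $v$, decompose a maximum $\sigma,v$-flow into paths. Together these paths form a $|V(\Gamma)|$-packing, because $\lambda_\kappa(A)\le\sum_{v\in A}\lambda_\kappa(\{v\})$. The second claim holds because each branch meets only one component and $\lambda_\kappa$ is additive over components.

By the max-flow min-cut theorem, each $\lambda_\kappa(A)$ is a minimum of finitely many linear functions of $\kappa$. The orthant $\kappa\ge0$ is thus a finite union of rational polyhedral cones, on each of which every $\lambda_\kappa(A)$ is linear. Within one cone, a nonnegative combination of $\beta$-packings is a $\beta$-packing for the same combination of capacities. So the largest factor needed by any $\kappa$ is needed by one of finitely many integral generators. This factor is at least $1$, as shown by a unit capacity on a single edge $\sigma v$.
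\end{proof}

The next lemma turns capacities that are hard to pack into a DST instance with a large gap.

\begin{lemma}\label{lem:lower}
Fix $\Gamma$, capacities $\kappa$, and a family $\mathcal A$ of subsets of $V(\Gamma)$. Let $\beta$ be the least factor of a packing for $\kappa$ when the second condition of Definition~\ref{def:alpha} is imposed only for $A\in\mathcal A$, and suppose $\beta>0$. For all sufficiently large $k$ there is an instance with gap at least $\beta(\ln k-7\ln\ln k-2)$. It consists of copies of $\Gamma^+$ that share their source $r$, and $k$ terminals that have no outgoing edges and are entered only from copies of sets in $\mathcal A$. The bound remains valid if the edges with $\kappa_e=0$ are deleted.
\end{lemma}

\begin{proof}
The number $\beta$ is the value of a linear program. Its dual maximizes $\sum_{A\in\mathcal A}y_A\lambda_\kappa(A)$ over $c,y\ge0$, subject to $\sum_ec_e\kappa_e\le1$ and
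\begin{equation}\label{eq:dual}
\sum_{A:\,A\cap V(T)\ne\emptyset}y_A\le\sum_{e\in T}c_e\qquad\text{for every branch }T.
\end{equation}
Scale an optimum dual solution so that $y$ is a probability distribution on $\mathcal A$. Then \eqref{eq:dual} still holds, and $\Lambda:=\sum_Ay_A\lambda_\kappa(A)>0$ satisfies $\sum_ec_e\kappa_e\le\Lambda/\beta$.

Let $\epsilon=1/\ln k$ and $N=\lceil\ln^6k\rceil$. Take $N$ copies of $\Gamma^+$ with costs $c$ and identify their sources into the root $r$. Independently for each terminal and each copy $j$, choose a set $A_j$ in that copy: with probability $\epsilon$ draw it from $y$, and otherwise leave it empty. Add an edge of cost $0$ from each node of $A_j$ to the terminal. Hidden constants below may depend on $\Gamma$, $\kappa$ and $y$.

\medskip\noindent{\bf The fractional solution.} For one terminal, $\sum_j\lambda_\kappa(A_j)$ is a sum of $N$ independent bounded variables and has mean $N\epsilon\Lambda$. By Hoeffding's inequality, it is below $(1-\epsilon)N\epsilon\Lambda$ with probability at most $\exp(-\Omega(N\epsilon^4))=o(1/k)$. With probability $1-o(1)$ this happens for no terminal. In that case, putting $x_e=\kappa_e/((1-\epsilon)N\epsilon\Lambda)$ in each copy and $x_e=1$ on the edges entering terminals is feasible. Therefore
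\[OPT_{LP}\le\frac1{\beta\epsilon(1-\epsilon)}.\]

\medskip\noindent{\bf Integral solutions.} Removing the terminals from a minimal solution leaves an out-tree $F$ rooted at $r$ in the union of the copies. Fix any such out-tree with
\[\cost(F)\le\frac{1-\epsilon}\epsilon\,(\ln k-7\ln\ln k).\]
Let $q_j$ be the probability that a set drawn from $y$ in copy $j$ meets $F$. Since $F$ is an edge-disjoint union of branches, \eqref{eq:dual} gives $\sum_jq_j\le\cost(F)$. A given terminal has no in-neighbor in $F$ with probability
\[\prod_j(1-\epsilon q_j)\ge(1-\epsilon)^{\sum_jq_j}\ge\exp\Big(-\frac{\epsilon\cdot\cost(F)}{1-\epsilon}\Big)\ge\frac{\ln^7k}k.\]
So $F$ contains an in-neighbor of every terminal with probability at most $\exp(-\ln^7k)$. There are at most $2^{N|E(\Gamma^+)|}=\exp(O(\ln^6k))$ choices of $F$. Hence $OPT_G\ge\frac{1-\epsilon}\epsilon(\ln k-7\ln\ln k)$ with probability $1-o(1)$.

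For large $k$, some outcome satisfies both bounds. Its gap is at least
\[\beta(1-\epsilon)^2(\ln k-7\ln\ln k)\ge\beta(\ln k-7\ln\ln k-2).\]
Deleting the edges with $\kappa_e=0$ keeps $x$ feasible and cannot decrease $OPT_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:lower} with the capacities from Proposition~\ref{prop:basic} and with $\mathcal A$ the family of all subsets of $V(\Gamma)$.
\end{proof}

\section{Quasi-bipartite and two-level instances}

\subsection{Evaluating $\alpha$}

\begin{lemma}\label{lem:values}
If $\Gamma$ has no directed path on three nodes, then $\alpha(\Gamma)\le\frac{\ee}{\ee-1}$. If $\Gamma$ has no edges, or more generally is a disjoint union of directed paths, then $\alpha(\Gamma)=1$.
\end{lemma}

\begin{proof}
For the first claim, fix $\kappa$ and let $\beta=\ee/(\ee-1)$. For each node $u$ with $\kappa_{\sigma u}>0$, form a random branch that contains $\sigma u$ and includes each edge $uv$ independently with probability $\min\{1,\kappa_{uv}/\kappa_{\sigma u}\}$. Give this distribution total weight $\beta\kappa_{\sigma u}$. The load on each edge $e$ is then at most $\beta\kappa_e$.

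Every simple path from $\sigma$ has at most two edges. So in a flow to $A$, the paths that begin with $\sigma u$ carry at most $\kappa_{\sigma u}m_u$, where $m_u=1$ if $u\in A$ and $m_u=\min\{1,\sum_{v\in A}\kappa_{uv}/\kappa_{\sigma u}\}$ otherwise. The random branch of $u$ meets $A$ with probability at least $1-\ee^{-m_u}\ge m_u/\beta$. Summing over $u$ shows that we have a $\beta$-packing. If $\Gamma$ has no edges, this probability equals $m_u$, and the same construction works with $\beta=1$.

For the last claim, Proposition~\ref{prop:basic} lets us assume that $\Gamma$ is one path $v_1,\dots,v_n$ and that $\kappa$ is integral. Sweep along it with a stack of paths, each of weight $1$. At $v_i$, push $\kappa_{\sigma v_i}$ copies of the path $\sigma v_i$. Extend the top $\kappa_{v_iv_{i+1}}$ paths to $v_{i+1}$, or all of them if there are fewer, and end the rest.

Given $A$, cut $\Gamma$ after each node of $A$. Then $\lambda_\kappa(A)$ is the sum, over the segments ending in $A$, of the maximum flow to the last node that uses only $\sigma$ and that segment. Paths started in a segment lie above all older paths in the stack, so as many of them are extended as the capacities allow. The number that reach its last node is therefore this maximum flow. Hence we have a $1$-packing.
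\end{proof}

\begin{lemma}\label{lem:star}
Let $\Gamma$ be an out-star with center $u$ and $m^2$ leaves, where $m\ge2$. Let $\kappa_{\sigma u}=1$, and let $\kappa_{uv}=1/m$ and $\kappa_{\sigma v}=0$ for each leaf $v$. If $\mathcal A$ consists of all sets of leaves, then the factor in Lemma~\ref{lem:lower} satisfies
\[\beta\ge\frac{1-1/m}{1-(1-1/m)^m}.\]
\end{lemma}

\begin{proof}
Every branch of positive weight contains $\sigma u$, so the total weight is at most $\beta$. Add weight to the one-edge branch $\sigma u$ to make it exactly $\beta$, and choose a branch $T$ with probability $z_T/\beta$. The fraction $\xi$ of the leaves that lie in $T$ has mean at most $1/m$.

Let $A$ be the set obtained from $m$ independent uniform draws of a leaf. Then $\lambda_\kappa(A)=|A|/m$ and ${\bf E}|A|\ge m-\binom m2/m^2\ge m-1$. By the packing condition and concavity,
\[1-\frac1m\le{\bf E}[\lambda_\kappa(A)]\le\beta\Pr[T\text{ meets }A]=\beta\,{\bf E}[1-(1-\xi)^m]\le\beta\big(1-(1-1/m)^m\big).\qedhere\]
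\end{proof}

\subsection{Rounding in polynomial time}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:values} give both upper bounds on the gap and the lower bound in part (a). For the lower bound in part (b), apply Lemma~\ref{lem:lower} to the stars of Lemma~\ref{lem:star} and delete the edges of capacity $0$. The resulting instances are 3-layered, and the bound on $\beta$ tends to $\ee/(\ee-1)$ as $m$ grows.

It remains to implement Algorithm~\ref{alg}, with $\alpha=1$ in part (a) and $\alpha=\ee/(\ee-1)$ in part (b). We solve \eqref{lp} through its flow formulation. In Step~\ref{step:link} it is enough to try the at most $|E|$ values of $b$ at which $E(i,b)$ gains an edge. In Step~\ref{step:aug} we first try all path augmentations.

If none is good, apply Lemma~\ref{lem:average} with the packing by random branches from Lemma~\ref{lem:values}. The weights $z$ are then a nonnegative combination of at most $|E|$ distributions on far trees. Each distribution has a fixed first edge and includes its other edges independently. The expectation of $p_i(T)$ can be computed by sorting the nodes by profit. So the expectation of $\Phi(T)$ can be computed in polynomial time, even after some of the choices are fixed. One of the distributions has positive expectation, and the method of conditional expectations finds a far tree with $\Phi(T)>0$. Lemma~\ref{lem:tree} turns it into a good augmentation.

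Exact values of the irrational parameters are not needed. Section~\ref{sec:aug} uses only that $0<\ell\theta\le1$, $0\le\eta\le1$, $\phi\ge2$ and $\alpha\ge\alpha(\Gamma)$. Rounding $\theta$, $\eta$ and $\phi$ down, and $\alpha$ up, to multiples of $k^{-3}$ preserves these conditions and the monotonicity of $\theta$. It changes the final ratio by $O(1)$.
\end{proof}

\section{Conclusion}

For every class of Steiner graphs closed under disjoint unions, the parameter $\alpha$ decides whether \eqref{lp} has a logarithmic integrality gap and, if so, gives its leading constant. If paths of Steiner nodes have at most one, two or three nodes, then the worst gap is respectively $(1+o(1))\ln k$, $(\frac{\ee}{\ee-1}+o(1))\ln k$ and, by~\cite{zk}, $\Omega(\sqrt k)$.

Some questions remain. We place the coefficient of $-\ln\ln k$ between $1$ and $7$ but do not determine it. Theorem~\ref{thm:main} gives the bound $\alpha(\Gamma)H_k$ once $k$ exceeds an absolute constant, and we do not know whether that bound holds for every $k$. Finally, it would be interesting to have a structural description of the classes on which $\alpha$ is bounded, and a polynomial-time rounding algorithm for all of them.

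\end{document}
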